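# ESTIMATION FOR HARMONIZABLE PROCESSES WITH SPECTRAL MASS ON UNKNOWN CURVES

Claude

*Autonomous unpublished manuscript*

The spectrum of a harmonizable sequence is a measure on the two-dimensional spectral plane. Existing estimates from a single realization require the set carrying it to be known, or to consist of lines described by a few parameters. We construct one estimate that is strongly consistent for the covariances and the spectral distribution function of every Gaussian harmonizable sequence with bounded covariance operator whose spectrum lies on countably many curves of finite length. The number, position and shape of the curves are unknown, and the curves may cross. For curves of Hölder order $\beta>1$ the minimax rate is $n^{-(\beta-1)/(2\beta)}$ up to logarithmic factors, and the estimate attains it without knowing $\beta$. For Lipschitz curves the minimax rate is logarithmic. No consistent estimate exists for curves of order $\beta<1$, or for general sets of finite length.

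**1. Introduction.** This paper asks when the spectrum of a nonstationary Gaussian sequence can be recovered from one realization if the location of the spectral mass is unknown. We show that it is enough for the mass to lie on rectifiable curves, that is, curves of finite length. We also show that two natural weakenings of this condition make recovery impossible.

Let $\{X_t,\ t\in\mathbb Z\}$ be real with mean zero. Frequencies lie in $\mathbb T=\mathbb R/\mathbb Z$, identified with $[0,1)$, and $e(x)=e^{2\pi ix}$. The sequence is *harmonizable* if

$$r(s,t)=EX_sX_t=\int_{\mathbb T^2}e(s\lambda-t\mu)\,F(d\lambda,d\mu)\tag{1.1}$$

for a finite complex measure $F$, its spectrum. Stationarity corresponds to mass on the diagonal, and almost periodic covariance to mass on lines parallel to it [11]. Doppler effects produce lines of other slopes [13]. Processes with mass on curves are called spectrally correlated [16, 17]. Some restriction on $F$ is unavoidable: changing the variance of $X_0$ in a white noise changes $F$ but gives an equivalent law.

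Estimation on a known support is well developed. See Dandawate and Giannakis [6] for parallel lines, Lii and Rosenblatt [13] for lines of arbitrary slope, and Napolitano [17] for curves. Much less is available when the support is unknown. Lii and Rosenblatt [14], whose work is our starting point, treat finitely many lines parallel to the diagonal. They locate those lines on which the integrated density exceeds a given level in modulus, and then estimate the densities. Ciblat et al. [5] estimate a single cycle frequency at rate $n^{-3/2}$. Dudek, Majewski and Napolitano [8] prove consistency along an estimated line of arbitrary slope when the line is estimated accurately enough, and estimate the line in a moving source model. For unknown curves, Napolitano [16] found that the usual smoothed periodograms are reliable only near the almost periodic case. We know of no earlier consistent estimate for a nonparametric family of supports.

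The following model shows how curves arise. Let $Z$ be the spectral process of a real Gaussian white noise in continuous time, and set

$$X_t=\sum_{j=1}^J\int e(t\psi_j(x))\,a_j(x)\,dZ(x).\tag{1.2}$$

Here the $\psi_j$ are odd bi-Lipschitz functions, and the $a_j$ are bounded with bounded support and satisfy $a_j(-x)=\overline{a_j(x)}$. One signal reaches a receiver along $J$ paths, and each path filters it and distorts its frequency axis. The spectrum lies on the curves $x\mapsto(\psi_j(x),\psi_k(x))$.

Our estimate integrates the periodogram over a thin set chosen from the data. The rule that chooses the set adapts the method of Goldenshluger and Lepski [10]. Scanning over chains of thin strips is familiar in the detection of filaments [2]. The geometric input is that a Lipschitz function is nearly affine at most scales, a principle due to Dorronsoro [7] and Jones [12]. The lower bounds use second moments of likelihood ratios. One is related to the detection of a hidden path in a lattice [1, 4], and another uses a bound known from correlation detection under an unknown permutation [9].

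Section 2 gives the procedure and the results. Theorem 1 is the consistency theorem, Theorems 2 and 3 give the rates, and Theorem 4 gives the impossibility results. Theorem 5 concerns the density on an unknown curve. Section 3 has examples, and the proofs are in the Appendix.

**2. Results.** We observe $X_{-n},\dots,X_n$, with $n\ge16$. Write $|F|$ for the total variation measure of $F$, $|S|$ for the Lebesgue measure of a set $S$, and $F(x,y)=F([0,x)\times[0,y))$ for the spectral distribution function.

ASSUMPTION 1. $\{X_t\}$ is Gaussian and harmonizable, and there is $M<\infty$ such that $\operatorname{var}(\sum a_tX_t)\le M\sum a_t^2$ for all finite real sequences $\{a_t\}$.

ASSUMPTION 2. $|F|$ is carried by a countable union of rectifiable curves.

For a stationary sequence, Assumption 1 says that the spectral density is bounded. It cannot simply be omitted, as the sequence $X_t\equiv X_0$ shows. The value of $M$ is not assumed known.

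Let $\omega(x)$ be proportional to $\exp\{-1/(1-4x^2)\}$ for $|x|<1/2$ and zero elsewhere, with $\int\omega^2=1$. The taper $h=\omega*\omega$ is positive on $(-1,1)$, vanishes elsewhere, and satisfies $h\le h(0)=1$. Its Fourier transform $\hat\omega^2$ is the density of a symmetric random variable $\zeta$. Since $\omega$ is of Gevrey class 2,

$$P(|\zeta|>y)\le Ce^{-c\sqrt y}.\tag{2.1}$$

Let $k_n(x)=\sum_th(t/n)e(tx)$, which is the density of $\zeta/n$ modulo 1, and let $\kappa_n(\lambda,\mu)=k_n(\lambda)k_n(\mu)$. The periodogram and its mean are

$$I_n(\lambda,\mu)=d_n(\lambda)\overline{d_n(\mu)},\qquad d_n(\lambda)=\sum_th(t/n)X_te(-t\lambda),\qquad \bar I_n=EI_n=F*\kappa_n.\tag{2.2}$$

Let $\mathcal G_n$ consist of the functions $e(s\lambda-t\mu)$ with $|s|,|t|\le n/2$ and the indicators of the rectangles $[0,i/n)\times[0,j/n)$, $0\le i,j\le n$. For an integrable function $G$ on $\mathbb T^2$ put $\|G\|_*=\max_{g\in\mathcal G_n}|\int gG|$.

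The *tube* of order $m$ about $\psi:[0,1)\to\mathbb R$ is

$$T(\psi,m)=\{(\lambda,\mu):\operatorname{dist}(\lambda-\psi(\mu),\mathbb Z)\le4/m\}.$$

We use two finite families of central curves.

- $\mathcal P(p,m)$ consists of the polygons with knots $i/p$, values in $m^{-1}\mathbb Z$ at the knots, $\psi(0)\in[0,1)$, and slopes at most $\log n$ in absolute value.
- $\mathcal Q(p,D)$ consists of the functions that on each $[i/p,(i+1)/p)$ are polynomials in $\mu-i/p$ of degree less than $D$, with coefficients in $n^{-2}\mathbb Z\cap[-n,n]$.

Their cardinalities satisfy

$$\#\mathcal P(p,m)\le m\{1+2(m/p)\log n\}^p,\qquad\#\mathcal Q(p,D)\le(2n^3+1)^{pD}.\tag{2.3}$$

A *candidate* is a set $T=\bigcup_{j=1}^KT(\psi_j,m)$ with all $\psi_j$ in one family $\Psi$, equal to $\mathcal P(p,m)$ or $\mathcal Q(p,D)$, where $1\le K,m,p,D\le n$. Let $L(T)$ be the least value of $K\log\#\Psi+7\log n$ over such representations. For a Borel set $S$, let $\sigma(S)$ be the supremum of the lengths of its horizontal and vertical sections, so that $|S|\le\sigma(S)$. Let $\mathcal D_n$ consist of the empty set and the candidates with $\sigma(T)L(T)\le1$. Put

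$$\operatorname{pen}(T)=\Lambda_n\{\sigma(T)L(T)\}^{1/2},\qquad\operatorname{pen}(\emptyset)=0,\qquad\Lambda_n=\log\log n.$$

The procedure is as follows. *Let $\hat T$ be the first minimizer, in a fixed enumeration of $\mathcal D_n$, of*

$$\operatorname{crit}(T)=\max_{T'\in\mathcal D_n}\big\{\|I_n1_{T'\setminus T}\|_*-3\operatorname{pen}(T')\big\}+3\operatorname{pen}(T).\tag{2.4}$$

*With $x_n=\lfloor nx\rfloor/n$ and $y_n=\lfloor ny\rfloor/n$, set*

$$\hat r_n(s,t)=\frac{\int_{\hat T}e(s\lambda-t\mu)I_n(\lambda,\mu)\,d\lambda\,d\mu}{h(s/n)h(t/n)},\qquad\hat F_n(x,y)=\int_{\hat T\cap([0,x_n)\times[0,y_n))}I_n.\tag{2.5}$$

*Estimate the set carrying the spectrum by $\hat S_n=\{1_{\hat T}*\kappa_n\ge1/2\}$.*

The error is measured by

$$\mathcal E_n=\max_{|s|,|t|\le n/2}|\hat r_n(s,t)-r(s,t)|+\sup_{0\le x,y\le1}|\hat F_n(x,y)-F(x,y)|.$$

Write $\operatorname{out}(T)=\int_{T^c}|\bar I_n|$ for the mass missed by $T$.

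PROPOSITION 1. *Let Assumption 1 hold and let $\Lambda_n\ge10M$. With probability at least $1-n^{-2}$,*

$$\mathcal E_n\le C\min_{T\in\mathcal D_n}\{\operatorname{out}(T)+\operatorname{pen}(T)\}+CMn^{-1/2},\tag{2.6}$$

*where $C$ is an absolute constant.*

If a bound $M_0\ge M$ is known, one may take $\Lambda_n=10M_0$ instead, and (2.6) then holds for all $n\ge16$. The main result is the following.

THEOREM 1. *Under Assumptions 1 and 2, with probability 1,*

$$\mathcal E_n\to0,\qquad|\hat S_n|\to0,\qquad|F|(\hat S_n^c)\to0.$$

*Under Assumption 1 alone, with probability 1,*

$$\limsup_{n\to\infty}\mathcal E_n\le C\inf_\Gamma|F|(\Gamma^c),\tag{2.7}$$

*where $\Gamma$ ranges over countable unions of rectifiable curves and $C$ is absolute.*

In particular, one realization determines the law of the sequence.

The difficulty can be seen from (2.6). Locating an arbitrary Lipschitz curve to within $1/m$ takes of order $m$ bits, and the resulting tube has width of order $1/m$. The product $\sigma L$ is then of order one for every $m$, so uniform approximation gains nothing. However, each Lipschitz curve is nearly straight at some scale between $n^{-1/2}$ and $n^{-1/4}$. At that scale, most of the curve lies in a tube for which $\sigma L$ is small. The scale depends on the curve, and (2.4) does as well as if it were known.

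To state rates, call $\varphi:[0,1]\to\mathbb R$ an *$A$-curve* if

$$A^{-1}|x-y|\le|\varphi(x)-\varphi(y)|\le A|x-y|.$$

Let $\gamma_\varphi$ be the image of Lebesgue measure under $\mu\mapsto(\varphi(\mu),\mu)\in\mathbb T^2$. Let $\mathcal C(1,A)$ be the class of sequences that satisfy Assumption 1 with $M\le A$ and have

$$|F|\le A(\gamma_{\varphi_1}+\dots+\gamma_{\varphi_K})\quad\text{for some $A$-curves }\varphi_1,\dots,\varphi_K,\ K\le A.$$

For $1<\beta<\infty$, the class $\mathcal C(\beta,A)$ further requires each $\varphi_j$ to be of Hölder order $\beta$. That is, its derivatives of orders $1,\dots,\lceil\beta\rceil-1$ are bounded by $A$, and the last of them is Hölder continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant $A$. In $\mathcal C(\infty,A)$ the curves are straight lines. The densities on the curves need only be bounded, and the curves need not be separated. Put

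$$\rho_n(\beta)=\begin{cases}(\log n)^{-1/5}(\log\log n)^{3/2},&\beta=1,\\ n^{-(\beta-1)/(2\beta)}(\log n)^2,&1<\beta<\infty,\\ n^{-1/2}(\log n)^2,&\beta=\infty.\end{cases}$$

THEOREM 2. *For $1\le\beta\le\infty$ and $A\ge1$ there are $C$ and $n_0$ such that*

$$\sup_{\mathcal C(\beta,A)}P\{\mathcal E_n>C\rho_n(\beta)\}\le n^{-2},\qquad n\ge n_0.$$

The lower bounds already hold for the single number $r(0,0)=F(1,1)=\operatorname{var}X_0$. They therefore apply to each term of $\mathcal E_n$.

THEOREM 3. *For $1\le\beta<\infty$ there are $A$ and $c>0$ such that*

$$\liminf_{n\to\infty}\ \inf_{\hat v_n}\ \sup_{\mathcal C(\beta,A)}P\Big\{|\hat v_n-r(0,0)|\ge\frac{c\,n^{-(\beta-1)/(2\beta)}}{\log n}\Big\}\ge\frac12,$$

*where the infimum is over all estimates based on $X_{-n},\dots,X_n$.*

THEOREM 4. *Consider the sequences satisfying Assumption 1 with $M\le3/2$. No sequence of estimates converges in probability to $r(0,0)$ for every member of either of the following subclasses:*

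(a) *for a fixed $\beta<1$, those whose spectrum is carried by nine curves, each the graph of a $\beta$-Hölder function of one of the two coordinates;*

(b) *those whose spectrum is carried by a compact set of finite one-dimensional Hausdorff measure.*

Thus, on the Hölder scale, consistent estimation is possible exactly when $\beta\ge1$. Part (b) shows that Theorem 1 depends on the geometry of the support and not only on its size.

We next estimate the density on one curve. Fix $0<\alpha\le1$, $\mu_0\in(0,1)$ and a compact interval $H$ of length less than 1. Put $\delta=n^{-1/(2\alpha+1)}$ and $w=(\log n)^3/n$. For $a\in(n^{-2}\mathbb Z\cap[-n,n])^3$ let

$$T_a=\Big\{(\lambda,\mu):\lambda\in H,\ |\mu-\mu_0|\le\delta,\ \Big|\lambda-\sum_{j=0}^2a_j(\mu-\mu_0)^j\Big|\le w\Big\}.$$

*Let $\hat a$ maximize $|\int_{T_a}I_n|$, and set $\hat f_n=(2\delta)^{-1}\int_{T_{\hat a}}I_n$.*

THEOREM 5. *Let Assumption 1 hold. Suppose that, in a neighborhood of $H\times\{\mu_0\}$, $F$ is the image of $f(\mu)\,d\mu$ under $\mu\mapsto(\varphi(\mu),\mu)$. Suppose also that $\varphi(\mu_0)$ is interior to $H$, and that $f$ and $\varphi$ have Hölder orders $\alpha$ and $2\alpha+1$. Then, with probability 1,*

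$$|\hat f_n-f(\mu_0)|=O\big(n^{-\alpha/(2\alpha+1)}(\log n)^{5/2}\big).$$

Apart from the logarithm, this is the usual rate for a stationary spectral density of the same smoothness.

Proposition 1 and Theorems 1, 2 and 5 use normality only through a tail bound for quadratic forms. By the Hanson–Wright inequality [18] they remain true, with other constants, for $X_t=\sum_ja_{tj}\xi_j$ with independent, standardized, uniformly sub-Gaussian $\xi_j$.

Two matters are left open. The logarithmic factors in Theorems 2 and 3 do not match; for $\beta=1$ the exponent of $1/\log n$ is placed only between $1/5$ and $1$. Also, (2.4) is an exhaustive search, and we do not address fast computation.

**3. Examples.** Suppose that $F$ has densities $f_j$ on countably many lines $\lambda=\mu+b_j$, with $\sum_j\sup|f_j|<\infty$. Assumptions 1 and 2 hold, so Theorem 1 applies even if the intercepts are dense. With finitely many lines, Theorem 2 gives the rate $n^{-1/2}(\log n)^2$. The condition $\int f_j\ne0$ of [14] is not needed. For instance, with $\{\xi_t\}$ a standard Gaussian white noise, the sequence

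$$X_t=\cos(2\pi bt)\,\xi_t+\sin(2\pi bt)\,\xi_{t-1}$$

has constant variance. Its lines $\lambda=\mu\pm2b$ therefore leave no trace in the mean of $X_t^2$, but its spectrum is recovered by (2.5).

In model (1.2), each summand is stationary with a bounded spectral density, so Assumption 1 holds. The spectrum is the sum over $j,k$ of the images of $a_j\bar a_k\,dx$ under $x\mapsto(\psi_j(x),\psi_k(x))$. Hence the sequence belongs to $\mathcal C(1,A)$ for some $A$. If the $\psi_j$ are of Hölder order $\beta$, it belongs to some $\mathcal C(\beta,A)$. Multipath reception with Doppler stretch [13] has $\psi_j(x)=s_jx$. The rate is then $n^{-1/2}(\log n)^2$, with no knowledge of the number of paths, the stretches or the delays.

Finally, add to any of these an independent Gaussian transient that satisfies Assumption 1. By (2.7), the limiting error is at most a constant times the total variation of the transient's spectrum.

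## APPENDIX

Constants $C,c$ may change from line to line. Using (2.1), fix $C_0$ so that $w_n=C_0(\log n)^2/n$ satisfies $P(|\zeta|>nw_n)\le1/n$ for large $n$.

LEMMA A.1. *Under Assumption 1, bounded Borel functions $u,v$ on $\mathbb T$ satisfy*

$$\Big|\int u(\lambda)v(\mu)\,dF\Big|\le M\|u\|_2\|v\|_2.\tag{A.1}$$

*Moreover, $|F|(N\times\mathbb T)=|F|(\mathbb T\times N)=0$ for every Lebesgue null Borel set $N$.*

PROOF. For trigonometric polynomials, (A.1) follows from Assumption 1 and the Schwarz inequality. In general, approximate $u$ and $v$ in $L^2$ of the sum of Lebesgue measure and the marginals of $|F|$. By (A.1), the restriction of $F$ to $N\times\mathbb T$ vanishes on all Borel rectangles, so it is zero. The same holds for $\mathbb T\times N$. □

LEMMA A.2. *Let Assumption 1 hold, let $|g|\le1_S$, and put $\sigma'=\min\{\sigma(S),|S|^{1/2}\}$. For $x>0$,*

$$P\Big\{\Big|\int g(I_n-\bar I_n)\Big|>4M\big(\sqrt{|S|x}+\sigma'x\big)\Big\}\le4e^{-x}.$$

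PROOF. The integral operator with kernel $g$ has Hilbert–Schmidt norm at most $|S|^{1/2}$. By this and Schur's test, its operator norm is at most $\sigma'$. We have $\int gI_n=\sum B_{st}X_sX_t$, where $B$ is a section of the Fourier matrix of this operator, multiplied on both sides by $\operatorname{diag}h(t/n)$. So $B$ obeys the same two bounds, as do its symmetrized real and imaginary parts.

The covariance matrix of the data has norm at most $M$. Thus the real and imaginary parts of $\int gI_n$ each have the form $\xi^\top Q\xi$, where $\xi$ is standard normal and $Q$ is symmetric with $\|Q\|_{HS}\le M|S|^{1/2}$ and $\|Q\|\le M\sigma'$. Diagonalization gives

$$\log Ee^{y(\xi^\top Q\xi-\operatorname{tr}Q)}\le\frac{y^2\|Q\|_{HS}^2}{1-2|y|\|Q\|},\qquad2|y|\|Q\|<1.$$

Hence $|\xi^\top Q\xi-\operatorname{tr}Q|\le2\|Q\|_{HS}\sqrt x+2\|Q\|x$ except with probability $2e^{-x}$ ([3], Section 2.4). □

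PROOF OF PROPOSITION 1. Put $N(S)=\|(I_n-\bar I_n)1_S\|_*$. There are at most $2n^4$ choices of the type of family and of $K,m,p,D$. Therefore $\sum_{T\ne\emptyset}e^{-L(T)}\le2n^{-3}$. Also $\#\mathcal G_n\le n^3$.

For nonempty $T,T'\in\mathcal D_n$, apply Lemma A.2 with $S=T\cap T'$ and $x=L(T)+L(T')$. Here

$$|S|x\le\sigma(S)x\le\sigma(T)L(T)+\sigma(T')L(T')\le2.$$

Since $4(1+\sqrt2)M\le\Lambda_n$, outside an event of probability at most $4n^3(2n^{-3})^2\le n^{-2}$ we have

$$N(T\cap T')\le\operatorname{pen}(T)+\operatorname{pen}(T')\qquad\text{for all }T,T'\in\mathcal D_n.$$

From now on assume this. It implies

$$N(T)\le2\operatorname{pen}(T),\qquad N(T'\setminus T)\le3\operatorname{pen}(T')+\operatorname{pen}(T).\tag{A.2}$$

Let $\Delta(T)$ be the maximum in (2.4). Taking $T'=\emptyset$ shows that $\Delta(T)\ge0$. By (A.2), $\Delta(T)\le\operatorname{out}(T)+\operatorname{pen}(T)$. Thus, for every $T\in\mathcal D_n$,

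$$3\operatorname{pen}(\hat T)\le\operatorname{crit}(\hat T)\le\operatorname{crit}(T)\le\operatorname{out}(T)+4\operatorname{pen}(T).$$

By the definition of $\Delta$,

$$\|I_n1_{\hat T}-I_n1_T\|_*\le\|I_n1_{\hat T\setminus T}\|_*+\|I_n1_{T\setminus\hat T}\|_*\le\operatorname{crit}(T)+\operatorname{crit}(\hat T).$$

Also $\|I_n1_T-\bar I_n\|_*\le2\operatorname{pen}(T)+\operatorname{out}(T)$. Combining these bounds gives

$$\|I_n1_{\hat T}-\bar I_n\|_*+\operatorname{pen}(\hat T)\le\min_{T\in\mathcal D_n}\{4\operatorname{out}(T)+12\operatorname{pen}(T)\}.\tag{A.3}$$

Now $\int e(s\lambda-t\mu)\bar I_n=h(s/n)h(t/n)r(s,t)$, and $h$ is bounded below on $[-1/2,1/2]$. This handles the first term of $\mathcal E_n$.

For the second term, the integral of $\bar I_n$ over $[0,x_n)\times[0,y_n)$ is $\int u(\lambda)v(\mu)\,dF$, with $u=1_{[0,x_n)}*k_n$ and $v=1_{[0,y_n)}*k_n$. We have

$$\|u-1_{[0,x)}\|_2^2\le\|u-1_{[0,x)}\|_1\le(2E|\zeta|+1)/n,$$

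and likewise for $v$. By (A.1), the integral is within $CMn^{-1/2}$ of $F(x,y)$. □

LEMMA A.3. *Suppose that $|F|\le A\sum_{j=1}^K\gamma_{\varphi_j}+\nu$, where $\nu$ is a finite measure, $K\le A$, and the $\varphi_j$ are curves as in the definition of $\mathcal C(\beta,A)$. For $n\ge n_0(\beta,A)$ there is $T\in\mathcal D_n$ with*

$$\operatorname{out}(T)+\operatorname{pen}(T)\le\nu(\mathbb T^2)+C(\beta,A)\rho_n(\beta).$$

PROOF. We may assume $\varphi_j(0)\in[0,1)$. Consider $T=\bigcup_jT(\psi_j,m)$ with $(A+1)w_n\le1/m$. We first bound $\operatorname{out}(T)$ and $\sigma(T)$ for any such set.

Let $Y$ be uniform on $[0,1]$, let $\zeta,\zeta'$ be independent copies of $\zeta$, independent of $Y$, and put $Y'=Y+\zeta'/n$. The point $(\varphi_j(Y)+\zeta/n,Y')$ has law $\gamma_{\varphi_j}*\kappa_n$. Except with probability $Cw_n$, we have $Y\in(w_n,1-w_n)$ and $|\zeta|,|\zeta'|\le nw_n$. In that case

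$$|\varphi_j(Y)+\zeta/n-\psi_j(Y')|\le1/m+|\varphi_j(Y')-\psi_j(Y')|.$$

Since $Y'$ is uniform modulo 1 and $|\bar I_n|\le|F|*\kappa_n$,

$$\operatorname{out}(T)\le\nu(\mathbb T^2)+Cw_n+A\sum_j\big|\{\mu:|\varphi_j(\mu)-\psi_j(\mu)|>3/m\}\big|.\tag{A.4}$$

An $A$-curve is monotone and its range has length at most $A$. Consequently,

$$\sigma(T)\le C/m\quad\text{if each $\psi_j$ is uniformly within $1/m$ of some $A$-curve.}\tag{A.5}$$

*The case $\beta=1$.* For an $A$-curve $\varphi$, let $\varphi^k$ be its linear interpolant at the points of $2^{-k}\mathbb Z$. This is again an $A$-curve. The derivatives $(\varphi^k)'$ form the dyadic martingale of $\varphi'$, so the numbers $d_i=\|(\varphi^{i+1}-\varphi^i)'\|_2$ satisfy $\sum d_i^2\le A^2$. The function $\varphi^{i+1}-\varphi^i$ vanishes on $2^{-i}\mathbb Z$, so its $L^2$ norm is at most $2^{-i}d_i$. Therefore $2^k\|\varphi-\varphi^k\|_2\le\sum_{i\ge k}2^{k-i}d_i$, and Young's inequality yields

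$$\sum_{k\ge0}4^k\|\varphi-\varphi^k\|_2^2\le4A^2.$$

There are at least $c\log n$ integers $k$ with $n^{1/4}\le2^k\le n^{1/2}$. One of them satisfies

$$\sum_j4^k\|\varphi_j-\varphi_j^k\|_2^2\le C/\log n.$$

Take $p=2^k$, $q=\lceil(\log n)^{2/5}\rceil$ and $m=pq$. Obtain $\psi_j$ by rounding the values of $\varphi_j^k$ at the knots down to $m^{-1}\mathbb Z$. Its slopes are at most $A+1$, so $\psi_j\in\mathcal P(p,m)$ for large $n$, and $|\psi_j-\varphi_j^k|\le1/m$.

By Chebyshev's inequality, the sum in (A.4) is at most $Cq^2/\log n\le C(\log n)^{-1/5}$. By (2.3), $L(T)\le Cp\log\log n$. By (A.5), $\sigma(T)L(T)\le C(\log\log n)/q$. So $T\in\mathcal D_n$ for large $n$, and $\operatorname{pen}(T)\le C\rho_n(1)$.

*The case $\beta>1$.* Let $m=\lfloor1/\{(A+1)w_n\}\rfloor$, which is of order $n/(\log n)^2$. For finite $\beta$ take $p=\lceil(2Am)^{1/\beta}\rceil$ and $D=\lceil\beta\rceil$. For lines take $p=1$ and $D=2$. Taylor polynomials with rounded coefficients give $\psi_j\in\mathcal Q(p,D)$ with $|\psi_j-\varphi_j|\le1/m$. The sum in (A.4) vanishes, and

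$$\sigma(T)L(T)\le Cm^{-1+1/\beta}\log n.$$

So $T\in\mathcal D_n$ for large $n$, and $\operatorname{pen}(T)+w_n\le C\rho_n(\beta)$. □

PROOF OF THEOREM 1. Let $\Gamma$ be a countable union of rectifiable curves. Apart from a set of length zero, $\Gamma$ is covered by countably many $C^1$ arcs $\tau\mapsto(\lambda(\tau),\mu(\tau))$ ([15], Theorem 15.21). A set of length zero has null projections. By Sard's theorem, the part of an arc where $\lambda'=0$ has null projection on the $\lambda$-axis, and similarly for $\mu'=0$. By Lemma A.1, none of these sets carries mass.

The rest is covered by countably many graphs of $C^1$ functions of $\mu$, each with nonvanishing derivative on a compact subinterval of $[0,1]$. Each function extends linearly to an $A$-curve $\varphi$ for some $A$. By Lemma A.1 again, the restriction of $|F|$ to its graph is absolutely continuous with respect to $\gamma_\varphi$.

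Fix $\varepsilon>0$. Keep finitely many graphs and truncate their densities. This gives the hypothesis of Lemma A.3 with $\beta=1$, some $A$, and $\nu(\mathbb T^2)\le|F|(\Gamma^c)+\varepsilon$. Hence

$$\limsup_n\min_{T\in\mathcal D_n}\{\operatorname{out}(T)+\operatorname{pen}(T)\}\le\inf_\Gamma|F|(\Gamma^c).$$

Since $\Lambda_n\ge10M$ eventually, Proposition 1 and the Borel–Cantelli lemma give (2.7). Under Assumption 2 they give $\mathcal E_n\to0$.

Put $u_n=1_{\hat T}*\kappa_n$, so that $0\le u_n\le1$. Markov's inequality gives $|\hat S_n|\le2|\hat T|\le2/(7\log n)$. Under Assumption 2, (A.2) and (A.3) show that $\|\bar I_n1_{\hat T}-\bar I_n\|_*\to0$ almost surely. So for every trigonometric polynomial $g$,

$$\int\{(g1_{\hat T})*\kappa_n\}\,dF=\int g1_{\hat T}\bar I_n\to\int g\,dF.$$

By uniform continuity of $g$, $(g1_{\hat T})*\kappa_n-gu_n\to0$ uniformly. Thus $\int g(1-u_n)\,dF\to0$, and by density this holds for all $g\in L^1(|F|)$. Take $g$ to be the conjugate of $dF/d|F|$. Then

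$$|F|(\hat S_n^c)\le2\int(1-u_n)\,d|F|\to0.\qquad\square$$

PROOF OF THEOREM 2. Apply Proposition 1 and Lemma A.3 with $\nu=0$. □

The lower bounds use the following family of sequences. Let $J_1=[0,1/4]$, $J_2=[1/4,1/2]$ and $0<\theta\le1/2$. Let $U:L^2(J_1)\to L^2(J_2)$ be a real contraction of the form

$$\langle Uu,v\rangle=\int v(\lambda)u(\mu)\,G(d\lambda,d\mu)$$

for continuous $u,v$, where $G$ is a finite positive measure. Let $W$ be the centered Gaussian process indexed by $L^2(0,1/2)$ with covariance operator $\mathrm{Id}+\theta(U+U^*)$, and denote its law by $P_U$. With $W'$ an independent white noise, set

$$X_t=W(\sqrt2\cos2\pi t\,\cdot)+W'(\sqrt2\sin2\pi t\,\cdot).$$

Then

$$r(s,t)=\delta_{st}+2\theta\int\{\cos(2\pi s\lambda)\cos(2\pi t\mu)+\cos(2\pi t\lambda)\cos(2\pi s\mu)\}\,dG.\tag{A.6}$$

All covariance matrices of $\{X_t\}$ have eigenvalues in $[1-\theta,1+\theta]$. The spectrum is Lebesgue measure on the diagonal plus $\theta/2$ times the eight images of $G$ under $(\lambda,\mu)\mapsto(\pm\lambda,\pm\mu),(\pm\mu,\pm\lambda)$. Also

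$$r(0,0)=1+4\theta\,G(J_2\times J_1).\tag{A.7}$$

Under $P_0$ the sequence is white noise.

LEMMA A.4. *For a matrix $U$ with $\|U\|\le1$, let $\ell_U$ be the likelihood ratio, against independence, of two standard normal vectors with cross-covariance $\theta U$. Let $S^mU$ be the restriction of $U^{\otimes m}$ to symmetric tensors. Then*

$$E_0\ell_U\ell_V=\det(\mathrm{Id}-\theta^2U^*V)^{-1}=\sum_{m\ge0}\theta^{2m}\langle S^mU,S^mV\rangle_{HS}.\tag{A.8}$$

*The same holds for $\ell_U=dP_U/dP_0$ when $U$ and $V$ are operators of finite rank.*

PROOF. Write the two joint covariance matrices as $\mathrm{Id}+Q$ and $\mathrm{Id}+Q'$, with $\|Q\|,\|Q'\|<1$. The Gaussian integral equals $\det(\mathrm{Id}-QQ')^{-1/2}$. The matrix $QQ'$ is block diagonal with blocks $\theta^2U^*V$ and $\theta^2UV^*$, which gives the first equality. The second is the identity $\det(\mathrm{Id}-zB)^{-1}=\sum_mz^m\operatorname{tr}S^mB$. For operators of finite rank, the laws differ only on a finite-dimensional subspace. □

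We also use the standard fact that a law with likelihood ratio $\ell$ is within $\frac12(E_0\ell^2-1)^{1/2}$ of $P_0$ in total variation.

PROOF OF THEOREM 3. *The curves.* Let $N=4n$. For a small constant $\varepsilon>0$ depending on $\beta$, let $K$ be the largest integer with $K2^K\le\varepsilon N^{1/\beta}$. Then $K2^K\ge\varepsilon N^{1/\beta}/4$ and $K\sim\beta^{-1}\log_2n$.

Start with the interval $[1/16,1/8]$. To pass from one level to the next, halve each interval and keep the concentric part of each half with relative length $1-1/K$. Call the $2^K$ intervals of level $K$ the leaves. Their common length $l$ satisfies $2^{-K}/64\le l\le2^{-K}/16$.

For an interval $v$ of level $k\ge1$, choose a smooth function $0\le\chi_v\le1$ that equals 1 on $v$, is supported in the half from which $v$ was cut, and has $|\chi_v^{(j)}|\le C_j(K2^k)^j$. With independent fair bits $\epsilon_v\in\{0,1\}$, put

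$$\varphi(\mu)=\mu+\tfrac14+\eta(\mu),\qquad\eta=\frac1N\sum_{k=1}^K2^{K-k}\sum_{v\text{ of level }k}\epsilon_v\chi_v.$$

The derivatives $\chi_v'$ are nonzero on disjoint sets. Hence $\eta'$, and for $\beta>1$ the other derivatives and the Hölder constant required in $\mathcal C(\beta,A)$, are bounded by $C(K2^K)^\beta/N\le C\varepsilon$. Also $0\le\eta\le\varepsilon$. For small $\varepsilon$, $|\eta'|\le1/2$, and both $\varphi$ and $\varphi^{-1}$ have Hölder norms bounded in terms of $\beta$. On each leaf, $\varphi$ is a translation by a multiple of $1/N$.

Let $d=\lceil2\log n\rceil$. Since $Nl\ge K/(64\varepsilon)$, we may fix $\varepsilon$ so that $Nl\ge8d$ for large $n$. On each leaf, let $f$ be the indicator of its middle half convolved with $d$ centered uniform densities on intervals of length $l/(4d)$. Put $f=0$ off the leaves. Then $0\le f\le1$ and $\int f\ge1/128$.

Let $G$ be the image of $f(\mu)\,d\mu$ under $\mu\mapsto(\varphi(\mu),\mu)$. The corresponding $U$ is a contraction. The sequence (A.6) belongs to $\mathcal C(\beta,A)$ for an $A$ depending only on $\beta$, and by (A.7) it has $r(0,0)\ge1+\theta/32$.

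*Discretization.* Let $\tilde r$ be given by (A.6) with $f(\mu)\,d\mu$ replaced by masses $f(a/N)/N$ at the points $a/N$. For $|s|,|t|\le n$, the integrand on a leaf is a trigonometric polynomial in $\mu$ with frequencies at most $N/2$ in absolute value and with bounded sum of absolute coefficients. The Fourier transform of the part of $f$ on one leaf is at most $l\{4d/(\pi l|y|)\}^d$ at frequency $y$. For an integer $j\ne0$ and $|y|\ge|j|N/2$, this is at most $l(\pi|j|)^{-d}$. Poisson summation therefore gives

$$\max_{|s|,|t|\le n}|r(s,t)-\tilde r(s,t)|\le C\pi^{-d}\le Cn^{-2}.$$

Now $\tilde r$ is the covariance on $|t|\le n$ of a Gaussian sequence of period $N$. Its coefficients in the real orthonormal Fourier basis are standard normal. They are independent, except that the cosine coefficients with indices $a$ and $N\varphi(a/N)$ have correlation $\theta f(a/N)$. Both covariance matrices on $|t|\le n$ have eigenvalues in $[1/2,3/2]$, and they differ by $O(1/n)$ in Hilbert–Schmidt norm. By Pinsker's inequality, the two laws differ by $O(1/n)$ in total variation. It thus suffices to treat the periodic model.

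*The second moment.* Take independent copies $\varphi,\tilde\varphi$, with cross-covariance matrices $\theta U,\theta V$ in the periodic model. Then $U^*V$ is a weighted matrix of a partial increasing map. The only cycles of an increasing map are fixed points. So (A.8) gives

$$E_0\ell_U\ell_V=\prod_{a:\ \varphi(a/N)=\tilde\varphi(a/N)}\{1-\theta^2f(a/N)^2\}^{-1}\le e^{uZ_K},\qquad u=2\theta^2(Nl+1),$$

where $Z_K$ is the number of leaves on which $\varphi=\tilde\varphi$. By uniqueness of binary expansions, the functions agree on a leaf exactly when their bits agree on it and on all its ancestors. So $Z_K$ is generation $K$ of a branching process with binomial $(2,1/2)$ offspring.

It follows that $Ee^{uZ_K}=1+y_K$, where $y_0=e^u-1$ and $y_{k+1}=y_k+y_k^2/4$. We have $Nl\le CKN^{1-1/\beta}$. Hence the choice

$$\theta=c_1n^{-(\beta-1)/(2\beta)}/\log n,$$

with $c_1$ small, gives $y_0\le1/K$. Since $1/y_{k+1}\ge1/y_k-1/4$, we obtain $y_K\le4/(3K)\to0$.

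The mixture over $\varphi$ is therefore at total variation distance $o(1)$ from white noise, while the values of $r(0,0)$ differ by at least $\theta/32$. Every estimate errs by at least $\theta/64$, with probability at least $1/2-o(1)$, under white noise or under one of the alternatives. □

PROOF OF THEOREM 4. In each part we construct a random $U$ whose sequence (A.6) lies in the stated class and has $r(0,0)$ equal to a constant $v>1$. We also construct random contractions $U_k$ of finite rank that converge to $U$ in the weak operator topology and satisfy

$$\sup_k\|EP_{U_k}-P_0\|_{TV}<1.\tag{A.9}$$

This suffices. For fixed $n$, the covariance matrices of the data under $P_{U_k}$ converge to the nonsingular matrix under $P_U$. So the bound (A.9) passes to the law of the data under $EP_U$, uniformly in $n$. White noise belongs to both classes. If $\hat v_n$ were consistent throughout the class, the event $\{\hat v_n>(1+v)/2\}$ would have probability tending to 0 under $P_0$. By dominated convergence it would have probability tending to 1 under $EP_U$, a contradiction.

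(a) Choose an integer $B$ with $(2B)^\beta<B$, and put $b=2B$ and $\theta=1/(3b)$. Construct a Cantor set $\Omega\subset J_1$ as follows. At step $k$, divide each interval into $b$ equal parts, and keep the concentric piece of each with relative length $1-(k+1)^{-2}$. Then $|\Omega|=1/8$. The points of $\Omega$ have addresses $(a_1,a_2,\dots)$, which are independent and uniform under normalized Lebesgue measure. Points whose addresses first differ at step $k$ are at least $cb^{-k}k^{-2}$ apart.

For each finite word $z$, independently choose a uniformly random two-to-one map $\tau_z:\{1,\dots,b\}\to\{0,\dots,B-1\}$. On $\Omega$ define

$$\varphi=\frac14+\frac14\sum_{k\ge1}B^{-k}\tau_{a_1\cdots a_{k-1}}(a_k).$$

Points first separated at step $k$ have images within $B^{1-k}$ of each other. So $\varphi$ is $\beta$-Hölder on $\Omega$, and it extends to a $\beta$-Hölder function on $[0,1]$.

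For fixed maps $\tau_z$, the digits of $\varphi$ are independent and uniform. Thus $g\mapsto\sqrt2\,(g\circ\varphi)1_\Omega$ is an isometry from $L^2(J_2)$ to $L^2(J_1)$. Let $U$ be its adjoint. The measure $G$ lies on the graph of $\varphi$ and has mass $\sqrt2/8$.

Let $U_k$ be the compression of $U$ to the step functions on the $b^k$ pieces of $\Omega$ and the $B^k$ equal subintervals of $J_2$. Then $U_k\to U$ strongly. In the bases of normalized indicators, $U_0=1$ and, in law,

$$U_{k+1}=C_\tau\circ\bigoplus_{a=1}^bU_k^{(a)},\qquad C_\tau(v_1,\dots,v_b)=\Big(2^{-1/2}\sum_{a:\,\tau(a)=y}v_a\Big)_{0\le y<B}.$$

Here the $U_k^{(a)}$ are independent copies of $U_k$, independent of the random two-to-one map $\tau$, and $\|C_\tau\|=1$.

Put $x_m(k)=\|ES^mU_k\|_{HS}^2$, so that $x_0(k)=x_m(0)=1$. The $m$th symmetric power of a direct sum decomposes orthogonally as

$$S^m\Big(\bigoplus_aH_a\Big)=\bigoplus_{m_1+\dots+m_b=m}\ \bigotimes_aS^{m_a}H_a.$$

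On the summand $(m_1,\dots,m_b)$, the operator $ES^mU_{k+1}$ is $\bigotimes_aES^{m_a}U_k$ followed by the contraction $ES^mC_\tau$. This summand therefore contributes at most $\prod_ax_{m_a}(k)$ to $x_m(k+1)$.

If a single $m_a$ equals $m\ge1$, we can compute exactly. In that case $ES^mC_\tau$ acts as $2^{-m/2}$ times the average of $B$ isometries with orthogonal ranges. The $b$ summands of this kind contribute

$$b\,2^{-m}B^{-1}x_m(k)=2^{1-m}x_m(k)$$

in total. In particular $x_1(k)=1$ for all $k$.

Let $y_k=\sum_{m\ge2}\theta^{2m}x_m(k)$ and $z_k=\theta^2+y_k$. Summing the contributions gives

$$y_{k+1}\le y_k/2+(1+z_k)^b-1-bz_k\le y_k/2+b^2z_k^2\qquad\text{if }bz_k\le1.$$

We have $y_0\le\theta^2$. If $y_k\le\theta^2$, then $y_{k+1}\le\theta^2/2+4b^2\theta^4\le\theta^2$. By (A.8), the likelihood ratio of $EP_{U_k}$ has second moment $1+z_k\le1+2\theta^2$ for all $k$. This proves (A.9).

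(b) Take $\theta=1/2$. Divide $J_1$ and $J_2$ into $N$ equal intervals each. A permutation $\pi$ of $\{1,\dots,N\}$ selects $N$ closed squares of $J_2\times J_1$; call their union a *pattern*. Let $G_\pi$ be the uniform measure of mass $1/4$ on the pattern. The operator $U_\pi$ sends the normalized indicator of the $a$th interval of $J_1$ to that of the $\pi(a)$th interval of $J_2$, and it vanishes on the orthogonal complement of these indicators.

A *$b$-refinement* replaces each square, independently, by the $b$ smaller squares given by a uniformly random permutation of $b$ symbols. Let $q_b$ be the likelihood ratio of the resulting mixture against $P_0$. For two independent $b$-refinements $U$ and $V$, the matrix $U^*V$ is block diagonal, with $N$ independent uniform permutation matrices $\Pi$ as blocks. By (A.8) and Molien's formula for the symmetric group,

$$E_0q_b^2=\{E\det(\mathrm{Id}-\theta^2\Pi)^{-1}\}^N=\prod_{j=1}^b(1-\theta^{2j})^{-N}.$$

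This is bounded in $b$.

We claim that $q_{2^j}\to\ell_{U_\pi}$ weakly in $L^2(P_0)$ as $j\to\infty$. Fix $k$, and divide each of the $2N$ intervals into $2^k$ equal parts. For $j\ge k$, the fraction of the points of a uniform permutation of $2^j$ symbols that falls in a given subsquare of relative side $2^{-k}$ has mean $4^{-k}$. Its variance is $O(2^{-j})$, since the count is hypergeometric. So the covariance matrix of the values of $W$ on the indicators of these parts converges in probability to the matrix under $P_{U_\pi}$. Hence $E_0gq_{2^j}\to E_0g\ell_{U_\pi}$ for every bounded function $g$ of these values. As $k$ varies, such functions are dense in $L^2(P_0)$, and the claim follows from the uniform bound.

By Mazur's lemma, finite convex combinations of the $q_{2^j}$, $j\ge1$, converge to $\ell_{U_\pi}$ in norm. In other words, if $b\ge2$ is itself chosen at random with suitable probabilities, the refined mixture is as close to $P_{U_\pi}$ in total variation as we wish.

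Start from the pattern with $N=1$. By (A.8), its law is within $\frac12(1/3)^{1/2}<0.3$ of $P_0$. At step $k=0,1,\dots$, refine the current pattern with total variation error at most $2^{-k-3}$. The resulting operators $U_k$ satisfy $\|EP_{U_k}-P_0\|_{TV}\le0.3+0.25$, which is (A.9).

The patterns decrease to a compact set. This set is covered by $N_k$ squares of side $1/(4N_k)$ with $N_k\to\infty$, so it has finite one-dimensional Hausdorff measure. Refinement preserves the mass of each square. Hence the measures converge weakly to a measure $G$ of mass $1/4$ on the limit set, and the $U_k$ converge weakly to the corresponding contraction $U$. □

PROOF OF THEOREM 5. There are at most $27n^9$ sets $T_a$, each of area at most $4\delta w$. Put $\varepsilon_n=(\delta w)^{1/2}\log n$. Apply Lemma A.2 with $x=12\log n$ and then the Borel–Cantelli lemma. Almost surely,

$$\max_a\Big|\int_{T_a}(I_n-\bar I_n)\Big|=O(\varepsilon_n).$$

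Let $u_a=1_{T_a}*\kappa_n$, so that $\int_{T_a}\bar I_n=\int u_a\,dF$. At points more than $w_n$ from $T_a$ in the maximum norm, $u_a\le2/n$. Put

$$m_a=\int_{|\mu-\mu_0|\le2\delta}u_a(\varphi(\mu),\mu)\,d\mu.$$

The Hölder condition on $f$ and the bound $\delta^{1+\alpha}+n^{-1}=O(\varepsilon_n)$ give, uniformly in $a$,

$$\int_{T_a}I_n=f(\mu_0)m_a+O(\varepsilon_n).\tag{A.10}$$

Since $0\le u_a(\lambda,\mu)\le(1_{[\mu_0-\delta,\mu_0+\delta]}*k_n)(\mu)$, we have $0\le m_a\le2\delta$.

Let $a^*$ be the vector of rounded Taylor coefficients of $\varphi$ at $\mu_0$. Its polynomial is within $O(\delta^{2\alpha+1})=O(1/n)$ of $\varphi$ on $|\mu-\mu_0|\le\delta$. As $w_n=o(w)$, for large $n$ the set $T_{a^*}$ contains the $w_n$-neighborhood of $(\varphi(\mu),\mu)$ whenever $|\mu-\mu_0|\le\delta-w_n$. So $m_{a^*}\ge2\delta-O(w_n)$, and $w_n=O(\varepsilon_n)$.

The maximality of $\hat a$ and (A.10) now give $|f(\mu_0)|(2\delta-m_{\hat a})=O(\varepsilon_n)$. Applying (A.10) once more,

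$$|\hat f_n-f(\mu_0)|=O(\varepsilon_n/\delta)=O\big(n^{-\alpha/(2\alpha+1)}(\log n)^{5/2}\big).\qquad\square$$
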